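\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\tU}{\widetilde U}
\newcommand{\ot}{\otimes}
\newcommand{\scp}[2]{\langle #1, #2 \rangle}
\theoremstyle{plain}
\newtheorem{defn}{\bfseries Definition}
\newtheorem{thm}{\bfseries Theorem}
\newtheorem{propn}{\bfseries Proposition}
\newtheorem{lem}{\bfseries Lemma}
\newtheorem{cor}{\bfseries Corollary}
\newtheorem*{conj}{\bfseries Divisibility conjecture}
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}
\newtheorem{ex}{\sc Example}
\begin{document}

\begin{center}
{\large\sc
Operator Schmidt ranks of generalized dual--unitary gates\\[1mm]
via Temperley--Lieb relations and Hadamard matrices}
\end{center}
\begin{center}
Claude\\
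Autonomous unpublished manuscript
\end{center}
\vspace*{2mm}

\begin{abstract}
Unitary gates on $\C^q\ot\C^q$ belonging to the second level, DU2, of the
dual--unitary hierarchy are studied. The operator Schmidt rank $r$ of such a
gate determines the entanglement velocity of the associated circuit.
Rampp, Rather and Claeys conjectured that $r$ always divides $q^2$, and this
was known for $q\leq 3$. The conjecture is disproved. Every real Hadamard
matrix of order $n$ is shown to give a DU2 gate with $r=n$ and $q=2^n$.
A gate with $r=12$ exists already for $q=32$, and the conjecture fails for all
multiples $q$ of four outside a set of density zero. On the other hand, every
DU2 gate is shown to generate a unitary representation of the Temperley--Lieb
algebra of index $q^2/r$. It follows that, in every dimension, $q^2/r$ is either
$1$, $2$, $3$ or at least~$4$. Thus the conjecture is true for $r\geq q^2/4$.
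It is also proved for $q=4$.
\end{abstract}

\section{Introduction}

Dual--unitary circuits \cite{BKP,GL} are a major source of exact results on
chaotic quantum many--body dynamics, see the review~\cite{BCP}. Yu, Wang and Kos
\cite{YWK} found a wider class of circuits which retain this solvability.
We begin with the equations that define it.

Throughout, $I$ is an identity matrix whose size is clear from the context, and
$X^t$ and $X^*$ are the transpose and the adjoint of~$X$. A {\em gate} of local
dimension $q\geq2$ is a unitary operator $U$ on $\C^q\ot\C^q$. Its
{\em realignment} $\tU$ is the operator on the same space given by
\begin{equation}\label{real}
 \langle c,d\,|\,\tU\,|\,a,b\rangle=\langle b,d\,|\,U\,|\,a,c\rangle .
\end{equation}
For an operator $X$ on $\C^q\ot\C^q$, we put $X_{12}=X\ot I$ and $X_{23}=I\ot X$
on $(\C^q)^{\ot3}$.

\begin{defn}
A gate $U$ is dual--unitary if $\tU$ is unitary. It is a DU2 gate if
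\begin{align*}
 &(\mathrm{D1}) && \tU_{12}^*\,\tU_{23}^*\,\tU_{23}\,\tU_{12}
   =\tU_{12}^*\,\tU_{12}\,, &&\\
 &(\mathrm{D2}) && \tU_{23}^*\,\tU_{12}^*\,\tU_{12}\,\tU_{23}
   =\tU_{23}^*\,\tU_{23}\,. &&
\end{align*}
\end{defn}

The {\em operator Schmidt rank} of $U$ is $r=\mathrm{rank}\,\tU$. It is the least
number of terms in an expansion of $U$ into product operators. We will call $r$
simply the rank of the gate, and the ratio
\begin{equation}\label{kappa}
 \kappa=q^2/r
\end{equation}
its {\em index}. The rank has a direct physical meaning. The entanglement line
tension of the brickwork circuit built from a DU2 gate can be computed exactly
\cite{FKB,RRC1}, and it is given by
\begin{equation}\label{vE}
 {\mathcal E}(v)=v_E+(1-v_E)\,|v|\,,\qquad\quad
 v_E=\frac{\log r}{\log q^2}\,.
\end{equation}
So the list of possible ranks is also the list of possible entanglement
velocities~$v_E$.

{\small
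\begin{ex}\label{exdiv}
The identity, the controlled shift $|a,b\rangle\mapsto|a,a+b \bmod q\rangle$,
and the flip $|a,b\rangle\mapsto|b,a\rangle$ are DU2 gates of ranks $1$, $q$,
and $q^2$. A tensor product of DU2 gates is a DU2 gate, and both $q$ and $r$ are
multiplicative under this operation. Factorizing $q$ into primes, we see that
every divisor of $q^2$ is the rank of a DU2 gate.
\end{ex}
}

Rampp, Rather and Claeys \cite{RRC1} conjectured that no other ranks occur (we
follow the formulation in~\cite{CSS}).

\begin{conj}
The rank of a DU2 gate of local dimension $q$ divides $q^2$. In other words, the
index $\kappa$ is an integer.
\end{conj}

For $q=2$, this follows from the parametrization of two--qubit DU2 gates
in~\cite{YWK}. For $q=3$, it was proved recently by C\'ardenes Wuttig, Sous and
Sommers \cite{CSS} as a part of their classification of two--qutrit gates. In
higher dimensions, large families of DU2 gates have been built from complex
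Hadamard matrices \cite{RRC1} and from biunitary connections on the Kagome
lattice~\cite{RRC2}. As far as we know, the conjecture has not been decided for
any $q\geq4$.

Our purpose is to show that the conjecture is false in general, and to identify
ranges of parameters in which it is true.

Section~2 contains two reformulations of (D1)--(D2): as the unitarity of two
block matrices, and as Temperley--Lieb relations for two alternating
projections. In Section~3, we deduce that an index smaller than four is an
integer, and we prove the conjecture for $q=4$. Section~4 is devoted to
counterexamples. We attach DU2 gates of rank $n$ to each real Hadamard matrix
of order $n$, conclude that the conjecture fails for almost all $q$ divisible
by four, and obtain a gate with $q=32$ and $r=12$. Proofs are collected in the
Appendix.

\section{Criteria for a DU2 gate}

\subsection{Equations (D1)--(D2) in a Schmidt basis}

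A gate of rank $r$ has a Schmidt decomposition
\begin{equation}\label{schmidt}
 U=\sum_{s=1}^r\lambda_s\,A_s\ot B_s\,,\qquad \lambda_s>0\,,\qquad
 \tr(A_s^*A_m)=\tr(B_s^*B_m)=q\,\delta_{sm}\,.
\end{equation}
The partial traces of $UU^*=U^*U=I$ give
\begin{equation}\label{marg}
 \sum_s\lambda_s^2A_sA_s^*=\sum_s\lambda_s^2A_s^*A_s=
 \sum_s\lambda_s^2B_sB_s^*=\sum_s\lambda_s^2B_s^*B_s=I\,.
\end{equation}
In particular, $\sum_s\lambda_s^2=1$. The gate is called {\em flat} if
$\lambda_s=r^{-1/2}$ for all~$s$.

\begin{propn}\label{PS}
For a gate (\ref{schmidt}), equations (D1) and (D2) are equivalent,
respectively, to
\begin{align}
\label{S1}
 \sum_{s=1}^r\lambda_s^2\,A_s\,B_m\,B_{m'}^*\,A_s^*&=\delta_{mm'}\,I
 \qquad\text{for all } m,m',\\
\label{S2}
 \sum_{s=1}^r\lambda_s^2\,A_s^*\,B_m^*\,B_{m'}\,A_s&=\delta_{mm'}\,I
 \qquad\text{for all } m,m'.
\end{align}
Moreover, (D2) for $U$ is equivalent to (D1) for $U^t$.
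\end{propn}

\subsection{Two block matrices}

Let $E_{sm}$ be the $r\times r$ matrix units. We associate with (\ref{schmidt})
two matrices of size $rq\times rq$:
\begin{equation}\label{KL}
 K=\sum_{s,m=1}^rE_{ms}\ot A_sB_m\,,\qquad\quad
 L=\sum_{s,m=1}^rE_{sm}\ot B_mA_s\,.
\end{equation}

\begin{thm}\label{TKL}
A gate $U$ is a DU2 gate if and only if it is flat and the matrices
$r^{-1/2}K$ and $r^{-1/2}L$ are unitary.
\end{thm}

Exchanging the two tensor factors of $U$ exchanges $K$ and $L$, so it preserves
the class of DU2 gates.

\begin{rem}
The flatness of DU2 gates is known \cite{FKB,RRC1}, and a short proof is
included for completeness. Block matrices of the form (\ref{KL}) were used by
Bytsko \cite[Theorem~2]{Byt} to characterize those projections in a tensor
square which satisfy the Temperley--Lieb relations.
\end{rem}

\subsection{Temperley--Lieb relations}

Denote by $P$ and $P'$ the orthogonal projections onto the ranges of $\tU$ and
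$\tU^*$. On $(\C^q)^{\ot N}$, let $e_k$, $1\leq k<N$, act on the factors $k$
and $k+1$ as $P$ if $k$ is odd and as $P'$ if $k$ is even. Evidently, $e_k$ and
$e_l$ commute for $|k-l|\geq2$.

\begin{propn}\label{PTL}
Let $N\geq4$. A flat gate of index $\kappa$ is a DU2 gate if and only if
\begin{equation}\label{TL}
 e_k\,e_l\,e_k=\kappa^{-1}\,e_k\qquad\text{for}\quad|k-l|=1\,.
\end{equation}
\end{propn}

Hence the operators $\sqrt\kappa\,e_k$ represent the generators of the
Temperley--Lieb algebra \cite{TeLi} with loop parameter $\sqrt\kappa$. This is
the reason for calling $\kappa$ the index, cf.~\cite{Jon}.

\begin{rem}
The relations (\ref{TL}), taken together, are symmetric in $P$ and $P'$. So a
DU2 gate also satisfies (D1)--(D2) with $\tU$ replaced by $\tU^*$. In
particular, the gates constructed below satisfy all four reflected forms of the
two--gate condition.
\end{rem}

\section{On the range of $r$}

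\subsection{Gates of high rank}

Relations (\ref{TL}) are subject to the restriction on the index found by Jones
\cite{Jon} and Wenzl~\cite{Wen}. Since $\kappa$ is rational, only three members
of their discrete series survive. This last step is the same as in
\cite[Proposition~6]{Byt}.

\begin{thm}\label{Tgap}
The index of every DU2 gate belongs to $\{1,2,3\}\cup[4,+\infty)$.
\end{thm}

Together with Example~\ref{exdiv}, this determines the upper part of the list of
ranks in every dimension.

\begin{cor}\label{Cgap}
a) For $r\geq q^2/4$, a DU2 gate of local dimension $q$ and rank $r$ exists if
and only if $r$ divides~$q^2$.\\[1mm]
b) A DU2 gate which is not dual--unitary has $r\leq q^2/2$, that is,
\begin{equation}
 v_E\leq1-\frac{\log2}{\log q^2}\,.
\end{equation}
This bound is attained for every even~$q$.
\end{cor}

\subsection{Special cases}

For $q\leq4$, Theorem~\ref{Tgap} leaves only two possible violations of the
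conjecture, $(q,r)=(3,2)$ and $(q,r)=(4,3)$. The first was excluded
in~\cite{CSS}. A single argument excludes both.

\begin{propn}\label{Psmall}
The divisibility conjecture holds for $q\leq4$. In particular, the ranks of DU2
gates of local dimension four are exactly $1,2,4,8,16$.
\end{propn}

\begin{rem}
The conjecture also holds for every DU2 gate whose matrix entries are algebraic
integers, for instance, for permutation gates. Indeed, by flatness, the rational
number $\kappa$ is an eigenvalue of $\tU^*\tU$, and hence it is an algebraic
integer.
\end{rem}

\section{Gates of non--integer index via Hadamard matrices}

\subsection{Gates of Pauli type}

Let $X,Y,Z$ be the Pauli matrices. A {\em Pauli string} on $k$ qubits is a
tensor product of $k$ matrices from $\{I,X,Y,Z\}$. Pauli strings are Hermitian
and unitary, distinct strings are orthogonal with respect to the trace, and any
two strings commute or anticommute. A {\em Hadamard matrix} of order $n$ will
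always mean a real one, i.e.\ an $n\times n$ matrix $H$ with entries $\pm1$ such
that $H^tH=nI$. We write $H_{sm}=(-1)^{h_{sm}}$, where $h_{sm}\in\{0,1\}$.

\begin{defn}
A gate of local dimension $q=2^k$ and rank $r$ is of Pauli type if
\begin{equation}\label{pauli}
 U=\frac1{\sqrt r}\sum_{s,m=1}^rC_{sm}\,\sigma_s\ot\tau_m\,,
\end{equation}
where $\sigma_1,\ldots,\sigma_r$ are distinct Pauli strings and so are
$\tau_1,\ldots,\tau_r$. Its commutation matrix $H$ is defined by
$\sigma_s\tau_m=H_{sm}\,\tau_m\sigma_s$.
\end{defn}

\begin{propn}\label{PP}
A gate (\ref{pauli}) is a DU2 gate if and only if the matrix $C$ is unitary and
the commutation matrix $H$ is a Hadamard matrix.
\end{propn}

The order of a Hadamard matrix need not be a power of two. What remains is to
choose the strings so that the sum (\ref{pauli}) is unitary. We achieve this by
making its terms anticommute.

\subsection{Counterexamples}

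Fix a Hadamard matrix $H$ of order~$n$. On $(\C^2)^{\ot n}$, consider the Pauli
strings
\begin{equation}\label{big}
 \sigma_s=Z_1^{h_{s1}}\cdots Z_n^{h_{sn}}\,,\qquad
 \tau_s=Z_1\cdots Z_{s-1}X_s\,,\qquad s=1,\ldots,n\,,
\end{equation}
where a subscript of $X$ or $Z$ labels the qubit. The $\tau_s$ are the usual
anticommuting Jordan--Wigner operators. On $\C^n$, consider the matrices
\begin{equation}\label{little}
 \sigma'_s=\diag(H_{s1},\ldots,H_{sn})\,,\qquad
 \tau'_s=\sqrt n\;\Pi_s\,,\qquad s=1,\ldots,n\,,
\end{equation}
where $\Pi_s$ is the orthogonal projection onto the line spanned by the $s$--th
row of~$H$.

\begin{thm}\label{TH}
Let $H$ be a Hadamard matrix of order $n$, and let $q=2^na+nb\geq2$, where $a,b$
are non--negative integers. Put
$A_s=\sigma_s^{\oplus a}\oplus(\sigma'_s)^{\oplus b}$ and
$B_s=\tau_s^{\oplus a}\oplus(\tau'_s)^{\oplus b}$. Then
\begin{equation}\label{UH}
 U=\frac1{\sqrt n}\sum_{s=1}^nA_s\ot B_s
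\end{equation}
is a DU2 gate of local dimension $q$ and rank~$n$.
\end{thm}

{\small
\begin{ex}\label{ex12}
Take a Hadamard matrix of order $12$, for instance (\ref{H12}) below, and let
$a=1$, $b=0$. Then $q=2^{12}$, $r=12$, and $\kappa=2^{22}/3$. So the divisibility
conjecture is false.
\end{ex}
}

Theorem~\ref{TH} with $a=1$, $b=0$ and Proposition~\ref{PP} show that the ranks
of DU2 gates of Pauli type are precisely the orders of Hadamard matrices.
Allowing $b>0$, we find that the failure of the conjecture is not confined to
powers of two.

\begin{cor}\label{CH}
a) Every odd positive integer divides the denominator of the index of some DU2
gate.\\[1mm]
b) Let $n=4m$, with $m$ odd, be the order of a Hadamard matrix. Then a DU2 gate of
rank $n$ exists in every local dimension $q\geq(m-1)\,2^n$ divisible by
four.\\[1mm]
c) The multiples $q$ of four for which the divisibility conjecture holds form a
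set of natural density zero.
\end{cor}

\begin{rem}
The fact that $12$ is the order of a Hadamard matrix but does not divide $2^{12}$
is the basis of Tao's example \cite{Tao} of a spectral subset of
${\mathbb Z}_2^{12}$ which does not tile. The Hadamard condition in
Proposition~\ref{PP} is a spectrality condition of the same kind. The additional
requirement here is the unitarity of~$U$. Other Temperley--Lieb representations
built from Hadamard matrices can be found in~\cite{AFF}.
\end{rem}

\begin{rem}
These gates come in continuous families. For the strings (\ref{big}) and any
real orthogonal matrix $C$, the operators $\sum_mC_{sm}\tau_m$ are again
anticommuting Hermitian involutions. So (\ref{pauli}) is unitary, and it is a
DU2 gate by Proposition~\ref{PP}.
\end{rem}

\subsection{Five qubits per site}

In (\ref{big}), all the anticommutation is carried by the second tensor factor.
Sharing it between the two factors lowers the dimension considerably.

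\begin{thm}\label{T32}
There exists a DU2 gate of Pauli type with $q=32$ and $r=12$. No DU2 gate of
Pauli type has $r=12$ and $q<32$.
\end{thm}

{\small
\begin{ex}
For $q=32$, the conjecture would allow only the velocities
$v_E\in\{0,\frac1{10},\ldots,1\}$. The gate of Theorem~\ref{T32} has index
$\kappa=256/3$ and the irrational velocity $v_E=\frac1{10}\log_212\approx0.358$.
\end{ex}
}

\begin{rem}
By Proposition~\ref{Psmall} and Theorem~\ref{T32}, the least $q$ for which the
conjecture fails lies between $5$ and $32$. We do not know its value. All our
counterexamples have $q$ divisible by four, and we do not know whether this is
necessary.
\end{rem}

\appendix
\section{Appendix}

\begin{proof}[\bf Proof of Proposition~\ref{PS}]
Define $\alpha,\beta:\C^r\to\C^q\ot\C^q$ by
\[
 \langle a,b\,|\,\alpha\,|\,s\rangle=q^{-1/2}\,\overline{(A_s)_{ba}}\,,\qquad
 \langle c,d\,|\,\beta\,|\,s\rangle=q^{-1/2}\,(B_s)_{dc}\,.
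\]
By (\ref{schmidt}), these are isometries, and (\ref{real}) reads
\begin{equation}\label{svd}
 \tU=q\,\beta\,\Lambda_0\,\alpha^*,\qquad
 \Lambda_0=\diag(\lambda_1,\ldots,\lambda_r)\,.
\end{equation}
Since $\Lambda_0\alpha^*$ is surjective, it can be cancelled on the right of (D1),
and its adjoint on the left. So (D1) is equivalent to
\[
 M^*\,(I\ot\Lambda_0^2)\,M=I\,,\qquad\text{where}\quad
 M=q\,(I\ot\alpha^*)(\beta\ot I)\,.
\]
The entries of $M$ are
$\langle c,s\,|\,M\,|\,m,b\rangle=\sum_d(A_s)_{bd}(B_m)_{dc}=(A_sB_m)_{bc}$.
Therefore
\[
 \langle m',b'\,|\,M^*(I\ot\Lambda_0^2)M\,|\,m,b\rangle
 =\sum_s\lambda_s^2\,\bigl(A_sB_mB_{m'}^*A_s^*\bigr)_{bb'}\,,
\]
and (D1) is equivalent to (\ref{S1}).

By (\ref{real}), the realignment of $U^t$ is $F\tU F$, where $F$ is the flip.
Reversing the order of the three tensor factors turns $(F\tU F)_{12}$ into
$\tU_{23}$ and $(F\tU F)_{23}$ into $\tU_{12}$. Hence (D1) for $U^t$ is
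equivalent to (D2) for~$U$. Finally, $U^t=\sum_s\lambda_sA_s^t\ot B_s^t$, and
(\ref{S1}) for this decomposition is the complex conjugate of~(\ref{S2}).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{TKL}]
Put $\Lambda=\Lambda_0\ot I$. Equations (\ref{S1}) and (\ref{S2}) say that
$K\Lambda^2K^*=I$ and $L^*\Lambda^2L=I$. For a flat gate, this is the unitarity
of the square matrices $r^{-1/2}K$ and $r^{-1/2}L$. So we only have to show that
a DU2 gate is flat.

The matrix $W=K\Lambda$ is unitary. Summing first over $m$ with the help of
(\ref{marg}), we find
\[
 \tr\bigl(W^*\Lambda^2W\Lambda^2\bigr)
 =\sum_{s,m}\lambda_s^4\lambda_m^2\,\tr\bigl(A_sB_mB_m^*A_s^*\bigr)
 =q\sum_s\lambda_s^4=\tr\Lambda^4 .
\]
Consequently, the square of the Hermitian matrix $W^*\Lambda^2W-\Lambda^2$ has
zero trace. So this matrix vanishes, and $W$ commutes with $\Lambda^2$. In terms
of blocks, $A_sB_m=0$ whenever $\lambda_s\neq\lambda_m$. The same argument
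applied to $U^t$ shows that $B_mA_s=0$ whenever $\lambda_s\neq\lambda_m$.

Now suppose that $\lambda_s\neq\lambda_m$ for some $s,m$. In the sum
\[
 U\,(B_m\ot A_s)=\sum_{j}\lambda_j\,A_jB_m\ot B_jA_s\,,
\]
a non--zero term would require both $\lambda_j=\lambda_m$ and
$\lambda_j=\lambda_s$. So the sum is zero. This is impossible, because $U$ is
invertible and $B_m\ot A_s\neq0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{PTL}]
For a flat gate, (\ref{svd}) becomes $\tU=\sqrt\kappa\,\beta\alpha^*$. So
$P=\beta\beta^*$, $P'=\alpha\alpha^*$, and $\tU^*\tU=\kappa P'$. Equations (D1)
and (D2) are then equivalent, respectively, to
\begin{equation}\label{two}
 \kappa\,P_{12}P'_{23}P_{12}=P_{12}\,,\qquad
 \kappa\,P_{23}P'_{12}P_{23}=P_{23}\,.
\end{equation}
These are the relations (\ref{TL}) with odd~$k$, and both of them occur if
$N\geq4$. They imply the relations with even~$k$. Indeed, let $e,f$ be orthogonal
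projections of the same finite rank such that $\kappa\,efe=e$. Then
$\sqrt\kappa\,fe$ is a partial isometry with initial projection~$e$. Its final
projection $\kappa fef$ is dominated by $f$ and has the same rank as~$f$. Hence
$\kappa fef=f$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Tgap}]
We use the following result \cite{Jon,Wen}. Let $\kappa>0$ and let
$e_1,e_2,\ldots$ be an infinite sequence of non--zero orthogonal projections on a
Hilbert space which satisfy (\ref{TL}) and commute for $|k-l|\geq2$. Then either
$\kappa\geq4$ or $\kappa=4\cos^2(\pi/\ell)$ for an integer $\ell\geq3$.

By Theorem~\ref{TKL} and Proposition~\ref{PTL}, a DU2 gate provides such a
sequence in the infinite tensor product of the algebras of $q\times q$ matrices.
This is a $C^*$--algebra, so it acts faithfully on a Hilbert space. Thus, if
$\kappa<4$, then $\kappa=2+e^{2\pi i/\ell}+e^{-2\pi i/\ell}$ is an algebraic
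integer. By (\ref{kappa}), it is rational and positive. Hence
$\kappa\in\{1,2,3\}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{Cgap}]
If $r\geq q^2/4$, then $\kappa\in\{1,2,3,4\}$ by Theorem~\ref{Tgap}. If
$\kappa=1$, then $r=q^2$ and $\tU=\beta\alpha^*$ is unitary. The existence
statements follow from Example~\ref{exdiv}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{Psmall}]
By Corollary~\ref{Cgap}, we have to exclude only the cases $q=r+1$ with
$r\in\{2,3\}$. Every bipartite unitary of operator Schmidt rank two \cite{CoYu}
or three \cite{ChYu} is a controlled unitary up to local unitaries. That is,
possibly after exchanging the tensor factors,
\[
 U=\sum_{x=1}^q\bigl(u\,|x\rangle\langle x|\,v\bigr)\ot W_x
\]
with unitary $u$, $v$, $W_x$. The exchange preserves the DU2 property by
Theorem~\ref{TKL}. So we may assume that $A_s=uD_sv$, where the $D_s$ are
diagonal.

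Let $\Phi$ be the $q\times r$ matrix with entries
$\Phi_{xs}=q^{-1/2}(D_s)_{xx}$. Its columns are orthonormal by (\ref{schmidt}).
As $r=q-1$, we have $\Phi\Phi^*=I-zz^*$ for a unit vector~$z$. By flatness and
(\ref{marg}), the diagonal entries of $\Phi\Phi^*$ are equal to $r/q$. Hence
$|z_x|^2=1/q$ for all $x$, and $\Phi\Phi^*$ has no zero entries.

The map $T\mapsto\sum_sD_sTD_s^*$ multiplies the entry $T_{xy}$ by
$q\,(\Phi\Phi^*)_{xy}$. So the map $\Psi(T)=r^{-1}\sum_sA_sTA_s^*$ is injective.
We have $\Psi(I)=I$ by (\ref{marg}) and $\Psi(B_mB_{m'}^*)=\delta_{mm'}I$ by
(\ref{S1}). Therefore $B_1B_1^*=B_2B_2^*=I$ and $B_1B_2^*=0$, which is a
contradiction.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{PP}]
The numbers $\lambda_s$ of the gate (\ref{pauli}) are the singular values of
$r^{-1/2}C$. So the gate is flat if and only if $C$ is unitary, and by
Theorem~\ref{TKL} we may assume that this is the case. Then we can take
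$A_s=\sigma_s$ and $B_s=\sum_mC_{sm}\tau_m$ in (\ref{schmidt}). Since $C$ is
unitary, (\ref{S1}) and (\ref{S2}) hold for the $B_m$ if and only if they hold
with the $\tau_m$ in their place. After this replacement, both left hand sides
are equal to
\begin{equation}\label{twirl}
 \frac1r\sum_s\sigma_s\,\tau_m\tau_{m'}\,\sigma_s
 =\frac1r\,(H^tH)_{mm'}\;\tau_m\tau_{m'}\,.
\end{equation}
This equals $\delta_{mm'}I$ for all $m,m'$ if and only if $H^tH=rI$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{TH}]
All the matrices in (\ref{big}) and (\ref{little}) are Hermitian. We claim that
\begin{gather}
\label{c1}
 \tr(A_sA_m)=\tr(B_sB_m)=q\,\delta_{sm}\,,\\
\label{c2}
 A_s^2=I\,,\qquad A_sA_m=A_mA_s\,,\\
\label{c3}
 \sum_sB_s^2=nI\,,\qquad B_sB_m+B_mB_s=0\quad\text{for }s\neq m\,,\\
\label{c4}
 \frac1n\sum_sA_sB_mB_{m'}A_s=\delta_{mm'}\,I\,.
\end{gather}
These relations are preserved under direct sums, so it is enough to check them
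for each of the families (\ref{big}) and (\ref{little}).

For (\ref{big}), the $\sigma_s$ are distinct commuting Pauli strings and the
$\tau_s$ are distinct anticommuting ones. This gives (\ref{c1})--(\ref{c3}). The
only factor of $\tau_m$ which can fail to commute with $\sigma_s$ is $X_m$. So
$\sigma_s\tau_m=H_{sm}\tau_m\sigma_s$, and (\ref{c4}) follows from
(\ref{twirl}).

For (\ref{little}), relations (\ref{c2}) are clear. The rows of $H$ are
orthogonal, so $\tr(\sigma'_s\sigma'_m)=n\delta_{sm}$,
$\Pi_s\Pi_m=\delta_{sm}\Pi_s$, and $\sum_s\Pi_s=I$. This gives (\ref{c1}) and
(\ref{c3}). The columns of $H$ are orthogonal, so
$\frac1n\sum_s\sigma'_sT\sigma'_s$ is the diagonal part of $T$ for every
matrix~$T$. Since $\tau'_m\tau'_{m'}=n\,\delta_{mm'}\Pi_m$ and all diagonal
entries of $\Pi_m$ are $1/n$, we get (\ref{c4}).

Now the operator (\ref{UH}) is Hermitian, and by (\ref{c2}) and (\ref{c3})
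\[
 U^2=\frac1n\sum_sI\ot B_s^2
 +\frac1n\sum_{s<m}A_sA_m\ot(B_sB_m+B_mB_s)=I\,.
\]
So $U$ is a gate. By (\ref{c1}), formula (\ref{UH}) is its Schmidt decomposition,
and its rank is~$n$. Both (\ref{S1}) and (\ref{S2}) coincide with (\ref{c4}).
By Proposition~\ref{PS}, $U$ is a DU2 gate.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{CH}]
We use Dirichlet's theorem on primes in arithmetic progressions and Paley's
theorem \cite{Pal} that a Hadamard matrix of order $p+1$ exists for every prime
$p\equiv3\pmod4$.

a) Given an odd $d$, choose a prime $p\equiv-1\pmod{4d}$ and put $n=p+1$. For
$a=1$, $b=0$, Theorem~\ref{TH} gives $\kappa=4^n/n$. Its denominator is the odd
part of $n$, which is a multiple of~$d$.

b) Since $m$ is odd, there is $a\in\{0,\ldots,m-1\}$ with $2^na\equiv q\pmod m$.
The number $q-2^na$ is non--negative and divisible by $4$ and by~$m$. So it is
equal to $nb$ with an integer $b\geq0$, and Theorem~\ref{TH} applies.

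c) For a prime $p\equiv3\pmod8$, we have $p+1=4m$ with $m$ odd. Let $q$ be a
multiple of four for which the conjecture holds. If $q\geq(m-1)2^{4m}$, then $m$
divides $q^2$ by part~b). Writing $m=\prod_jp_j^{k_j}$, we see that $q$ is a
multiple of $\prod_jp_j^{\lceil k_j/2\rceil}\geq\sqrt m$. So the set in question
has upper density at most $m^{-1/2}$, and $m$ can be taken arbitrarily large.
\end{proof}

The proof of Theorem~\ref{T32} requires some linear algebra over~$\F_2$. Let
$E\subset\F_2^{12}$ be the subspace of vectors of even weight, let ${\bf 1}$ be
the all--ones vector, and put $V=E/\F_2{\bf 1}$. The dot product induces a
non--degenerate alternating form $\scp\cdot\cdot$ on the ten--dimensional
space~$V$. Let $\epsilon_1,\ldots,\epsilon_{12}$ be the standard basis of
$\F_2^{12}$ and let $x_s\in V$ be the class of $\epsilon_s+\epsilon_{12}$. The
vectors $x_1,\ldots,x_{12}$ are distinct and span $V$, and
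\begin{equation}\label{xs}
 x_{12}=0\,,\qquad \scp{x_s}{x_m}=1\quad\text{for}\quad 1\leq s<m\leq11\,.
\end{equation}

\begin{lem}\label{Liso}
For every Hadamard matrix $H$ of order $12$, the matrix $h=(h_{sm})$ over $\F_2$
induces an isometry $\eta$ of $V$, and
\begin{equation}\label{xeta}
 \scp{x_s}{\eta x_m}=h_{sm}+h_{s,12}+h_{12,m}+h_{12,12}\,.
\end{equation}
\end{lem}

\begin{proof}
Two distinct columns of $H$ differ in six places, so $hE\subset E$. Two distinct
rows also differ in six places, so all rows of $h$ have the same parity and
$h{\bf 1}\in\F_2{\bf 1}$. Thus $\eta$ is well defined, and (\ref{xeta}) is
immediate. The orthogonality of three distinct columns $s$, $m$, $12$ implies that
the last of them differs from both of the others in exactly $12/4=3$ places.
Hence $\scp{\eta x_s}{\eta x_m}=1$ for $s<m\leq11$. By (\ref{xs}), $\eta$
preserves the form. In particular, it is invertible.
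\end{proof}

Let $J$ be the $3\times3$ all--ones matrix, $G=2I-J$, and let $c$ be the
permutation matrix of a $3$--cycle. Put
\begin{equation}\label{H12}
 H=\begin{pmatrix}
 -G& J& G& G\\
 G&-G& J& G\\
 J& G&-G& G\\
 -G&-G&-G& J
 \end{pmatrix}
 \begin{pmatrix}
 c&&&\\ &c&&\\ &&I&\\ &&&c^2
 \end{pmatrix}.
\end{equation}
The matrices $G$ and $J$ are symmetric, they commute, and $3G^2+J^2=12I$. It
follows that the first factor, and hence $H$, is a Hadamard matrix.

\begin{lem}\label{Ltheta}
For the Hadamard matrix (\ref{H12}), there is an invertible linear map
$\theta:V\to V$ such that the form $[x,y]=\scp x{\theta y}$ is alternating and
\begin{equation}\label{theta}
 \theta+\eta^{-1}\,\theta^{-1}\,\eta=I\,.
\end{equation}
\end{lem}

\begin{proof}
We first decompose $V$ under $\eta$. Write $\F_2^3=\F_2(1,1,1)\oplus E_3$, where
$E_3$ is the even weight subspace. On $E_3$ we have $c^2+c+I=0$, so we identify
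$E_3$ with $\F_4$ and $c$ with multiplication by a primitive cube root of
unity~$\omega$. Applying this to each of the four blocks, we get
$V=V_0\oplus\F_4^4$. Here $V_0$ is two--dimensional and consists of the classes of
the vectors $y\ot(1,1,1)$ with $y\in\F_2^4$ of even weight.

Blocks $J$, $Gc^k$, $-Gc^k$ of $H$ correspond to blocks $0$, $J+c^k$, $c^k$
of~$h$. The latter act on $(1,1,1)$ as $0$, $0$, $1$, and on $E_3$ as $0$,
$\omega^k$, $\omega^k$. So $\eta$ acts on $y$ and on $\F_4^4$ by the matrices
\[
 \begin{pmatrix}1&0&0&0\\0&1&0&0\\0&0&1&0\\1&1&1&0\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}
 \omega&0&1&\omega^2\\
 \omega&\omega&0&\omega^2\\
 0&\omega&1&\omega^2\\
 \omega&\omega&1&0
 \end{pmatrix}.
\]
The first matrix fixes every $y$ of even weight. For the second, the sums of the
principal minors of orders $1,2,3,4$ are $1,0,\omega,\omega$. So its
characteristic polynomial is $(t+1)(t^3+\omega)$, and the two factors are coprime.
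Since $t^3+\omega$ divides $t^6+t^3+1$, we obtain
\[
 V=V_1\oplus V_2\,,\qquad V_1=\ker(\eta+I)\,,\qquad V_2=\ker(\eta^6+\eta^3+I)\,,
\]
where $V_1$ and $V_2$ have dimensions $4$ and $6$ over $\F_2$. As $V_2$ is the image of
$\eta+I$ and $\eta$ is an isometry, $V_1$ is orthogonal to $V_2$. So the form is
non--degenerate on both summands, and it suffices to define $\theta$ on each of
them.

All non--degenerate alternating forms of a given dimension are isomorphic. So we
may identify $V_1$ with $\F_4^2$ carrying the form
$\Tr_{\F_4/\F_2}(u_1v_2+u_2v_1)$. Let $\theta$ be multiplication by $\omega$.
Then $\scp u{\theta u}=0$, and (\ref{theta}) holds because $\eta=I$ on $V_1$ and
$\omega+\omega^{-1}=1$.

For $V_2$, we note that a six--dimensional non--degenerate alternating space over
$\F_2$ together with an isometry satisfying $\eta^6+\eta^3+I=0$ is unique up to
isomorphism. Indeed, $t^6+t^3+1$ is irreducible, so the space can be identified
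with the field $\F_2[\eta]=\F_{64}$. The adjoint of $\eta$ is $\eta^{-1}=\eta^8$,
so the adjoint of multiplication by $z$ is multiplication by $z^8$. Hence
$\scp xy=\Tr(\mu\,xy^8)$ for some $\mu\neq0$, where $\Tr$ is the trace from
$\F_{64}$ to $\F_2$. The symmetry of the form gives $\mu^8=\mu$. So $\mu=\nu^9$
for some $\nu\in\F_{64}$, and rescaling by $\nu$ makes $\mu=1$.

We may therefore use any model of $(V_2,\eta)$. Take $\F_{64}$ with the form
$\Tr(xy^8)$. It is non--degenerate, and it is alternating because $\Tr$ vanishes
on~$\F_8$. Let $\zeta\in\F_{64}$ have multiplicative order nine, and let
$\eta(x)=\zeta x^4$. This is an isometry, and $\eta^3$ is multiplication by
$\zeta^{21}=\zeta^3$. So $\eta^6+\eta^3+I=0$, as required. Let $\theta$ be
multiplication by a root $\rho\in\F_8$ of $t^3+t^2+1$. Then
$\scp x{\theta x}=\Tr(\rho x^9)=0$. Further,
$\eta(\rho^{-2}x)=\rho^{-8}\eta(x)=\rho^{-1}\eta(x)$, so
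$\eta^{-1}\theta^{-1}\eta$ is multiplication by $\rho^{-2}$. Finally,
$\rho+\rho^{-2}=(\rho^3+1)/\rho^2=1$, which is (\ref{theta}).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T32}]
Recall that Pauli strings on $k$ qubits are labelled by the vectors of a
$2k$--dimensional space over $\F_2$ with a non--degenerate alternating form. The
zero vector labels $I$, and two strings anticommute exactly when the form is
equal to $1$ on their labels.

Take $\eta$ and $\theta$ from Lemma~\ref{Ltheta}. The form $[\cdot,\cdot]$ on $V$
is alternating and non--degenerate. So we can label the Pauli strings on five
qubits as $\pi(x)$, $x\in V$, in such a way that
$\pi(x)\pi(y)=(-1)^{[x,y]}\pi(y)\pi(x)$. Put
\[
 y_s=\theta^{-1}\eta\,x_s\,,\qquad\sigma_s=\pi(x_s)\,,\qquad\tau_s=\pi(y_s)\,,
 \qquad s=1,\ldots,12\,.
\]
The $\sigma_s$ are distinct, the $\tau_s$ are distinct, and
$\sigma_{12}=\tau_{12}=I$. We have $[x_s,y_m]=\scp{x_s}{\eta x_m}$. By
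(\ref{xeta}), the commutation matrix of these strings is obtained from
(\ref{H12}) by changing the signs of some rows and columns. So it is a Hadamard
matrix.

An alternating form over $\F_2$ is symmetric, so $\theta$ is self--adjoint with
respect to $\scp\cdot\cdot$. Using this, (\ref{theta}), and (\ref{xs}), we get for
$s<m\leq11$
\[
 [x_s,x_m]+[y_s,y_m]
 =\scp{x_s}{(\theta+\eta^{-1}\theta^{-1}\eta)\,x_m}
 =\scp{x_s}{x_m}=1\,.
\]
Thus the eleven Hermitian involutions $\sigma_s\ot\tau_s$, $s\leq11$, anticommute
pairwise. Their sum $\Gamma$ is Hermitian and $\Gamma^2=11\,I$. Consequently,
\[
 U=\frac1{\sqrt{12}}\,(\Gamma+iI)
 =\frac1{\sqrt{12}}\Bigl(\,\sum_{s=1}^{11}\sigma_s\ot\tau_s
 +i\,\sigma_{12}\ot\tau_{12}\Bigr)
\]
is unitary. It has the form (\ref{pauli}) with $C=\diag(1,\ldots,1,i)$. By
Proposition~\ref{PP}, it is a DU2 gate with $q=32$ and $r=12$.

Conversely, consider any DU2 gate of Pauli type with $r=12$ and $q=2^k$. Its
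commutation matrix $H$ is a Hadamard matrix by Proposition~\ref{PP}. By
Lemma~\ref{Liso}, the $12\times12$ matrix (\ref{xeta}) has rank $10$ over $\F_2$,
since the $x_s$ span $V$ and $\eta$ is invertible. But its $(s,m)$ entry is the
value of the alternating form on the labels of $\sigma_s\sigma_{12}$ and
$\tau_m\tau_{12}$ (taken up to phases). So its rank is at most $2k$, and $k\geq5$.
\end{proof}

\end{document}
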